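# Chaos on Boltzmann's sphere from half of the particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrapatoso proved that a product measure conditioned on its energy and momentum is Kac chaotic and entropically chaotic, both at rate $N^{-1/2}$. We give a short, self-contained proof that needs no rate of convergence in any limit theorem. The law of half of the particles is at most a constant times the product law, and both rates then follow from the variance of an average of independent variables. The proof uses four moments instead of six. With six moments, a short supplement improves both rates to $N^{-1}$.

## 1. Results and background

Fix $d\ge1$. Boltzmann's sphere is
$$
\mathcal S^N=\Big\{(v_1,\dots,v_N)\in(\mathbb R^d)^N:\ \sum v_i=0,\ \ \sum|v_i|^2=dN\Big\}.
$$
Let $\gamma^N$ be its uniform probability measure, and $\gamma$ the standard Gaussian density on $\mathbb R^d$. Let $f$ be a Borel probability density on $\mathbb R^d$ such that
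$$
\int vf=0,\qquad \int|v|^2f=d,\qquad \int|v|^4f<\infty,\qquad f\in L^p\ \text{ for some }p\in(1,\infty]. \tag{H}
$$
The *conditioned tensor product* is
$$
F^N=Z_N^{-1}f^{\otimes N}\gamma^N,\qquad Z_N=\int f^{\otimes N}\,d\gamma^N .
$$
We write $F^N_\ell$ for the law of the first $\ell$ particles. Relative entropy is $H(\mu|\nu)=\int\log\frac{d\mu}{d\nu}\,d\mu$, and $W_1$ is the transport distance for the cost $\sum_i|u_i-u_i'|$.

**Theorem 1.** *Assume* (H). *There are $N_0$ and $K$, depending only on $f$, with the following properties. For $N\ge N_0$ we have $0<Z_N<\infty$. For such $N$, all $1\le\ell\le N/2$ and all $\psi\in L^2(f^{\otimes\ell})$,*
$$
\Big|\int\psi\,dF^N_\ell-\int\psi\,f^{\otimes\ell}\Big|\le 2\sqrt{\frac{K\ell}{N}}\;\|\psi\|_{L^2(f^{\otimes\ell})}. \tag{1}
$$
*Moreover, with constants independent of $N$,*

$$
\text{(i)}\qquad W_1(F^N_\ell,f^{\otimes\ell})\le\sqrt\ell\int(1+|U|)\,\big|F^N_\ell-f^{\otimes\ell}\big|\,dU\le \frac{C_\ell}{\sqrt N},
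$$

$$
\text{(ii)}\qquad \Big|\frac1N H(F^N|\gamma^N)-H(f|\gamma)\Big|\le\frac{C}{\sqrt N}.
$$

**Theorem 2.** *If also $\int|v|^6f<\infty$, then* (i) *and* (ii) *hold with $N$ in place of $\sqrt N$. For every such $f$ and every $\ell\ge2$ there is $c>0$ with $W_1(F^N_\ell,f^{\otimes\ell})\ge c/N$ for all large $N$.*

Statements (i) and (ii), under six moments, form the main theorem of Carrapatoso [3]: Theorem 3 there, stated precisely as Theorems 18 and 19. Two points in the comparison need a comment.

* The normalisation of mean and energy in (H) is a standing assumption of [3, §3.3 and Theorem 19]. It cannot be dropped, since every isotropic Gaussian $f$ gives $F^N=\gamma^N$.
* A threshold $N_0$ is unavoidable, and it enters [3] through its Theorem 15. For instance, $Z_N=0$ if $d=1$, $N$ is odd, and $f$ is supported close enough to $\pm1$. Finitely many $N$ affect only the constants. Any symmetric law on $\mathcal S^N$ has its $\ell$-marginal within $W_1$-distance $2\ell\sqrt d$ of $f^{\otimes\ell}$. So the $W_1$ bound extends to every $N\ge\ell+1$ for which $F^N$ is defined, and (ii) extends to every $N$ for which the entropy is finite.

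### Previous work

The construction goes back to Kac [10]. On Kac's sphere, where only the energy is fixed, Carlen, Carvalho, Le Roux, Loss and Villani [2] proved entropic chaos without a rate for bounded $f$ with four moments. Hauray and Mischler [9] obtained the rate $N^{-1/2}$ for $f\in L^p$ with six moments, and Carrapatoso [3] extended this to Boltzmann's sphere.

Cortez and Tossounian [4] obtained an entropy rate on Kac's sphere with $4+\varepsilon$ moments. They also gave simpler arguments for a different sequence, built by rescaling instead of conditioning. For exponential families conditioned on a sum, total variation bounds of order $\ell/N$ follow from Edgeworth expansions [6, 14].

The proof in [3] follows the scheme of [9], and I know of no simpler one. It has four parts:

1. an explicit computation of the marginals of $\gamma^N$;
2. a Berry–Esseen theorem for densities in the supremum norm;
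3. Stirling asymptotics for the partition function on neighbouring spheres;
4. a truncation at $|v|=N^{1/8}$, with a five-part splitting of the entropy integral.

### What is new

None of these four parts is used here. In the earlier proofs the rate is inherited from the error term in a local limit theorem. Here it comes from exchangeability, so the partition function is needed only *up to a constant factor*. Statements (i) and (ii) then correspond to two choices of $\psi$ in (1). The argument needs fewer moments and no assumption on the form of the covariance of $(v,|v|^2)$. In Theorem 2, the conservation laws replace the Edgeworth expansion.

The ingredients have precedents. Dominating part of a conditioned sample by the unconditioned law is standard for random walk bridges and conservative spin systems; see for example [11]. The use of blocks is an $L^2$ analogue of Csiszár's entropy argument [5]. Step 2 below is the classical Fourier argument for the local limit theorem [8, XV.5], at one point and without a rate. Its Hölder estimate adapts [3, Lemma 14], with three particles instead of two so that no case distinction on $d$ arises. All of this is proved below from textbook facts about the Fourier transform.

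## 2. Proof of Theorem 1

Put $D=d+1$ and
$$
Y(v)=(v,\ |v|^2-d)\in\mathbb R^D,\qquad S_n=Y(v_1)+\dots+Y(v_n),
$$
so that $\mathcal S^N=\{S_N=0\}$. In Sections 2 and 3, $\mathbb E$ denotes expectation when the $v_i$ are independent with density $f$. By (H), $Y$ is centred and has a finite covariance matrix $\Sigma$.

### Step 1. A formula for the marginals

Let $n\ge3$ and $y=(z,e)\in\mathbb R^d\times\mathbb R$. The set $\{S_n=y\}$ is a sphere in the affine space $\{\sum v_i=z\}$, which has dimension $d(n-1)$. Its centre is $(z/n,\dots,z/n)$ and its squared radius is $\rho^2=e+dn-|z|^2/n$. Polar coordinates in that space, with $\rho\,d\rho=de/2$, give
$$
\int_{\mathbb R^{dn}}\psi\,dV=\int_{\mathbb R^D}\Big(\int\psi\,d\sigma^n_y\Big)dy. \tag{2}
$$
Here $\sigma_y^n$ is the uniform measure on the sphere with total mass $c_n\rho^{d(n-1)-2}$, and $\sigma_y^n=0$ if $\rho^2\le0$. The value of the constant $c_n>0$ plays no role. By (2),
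$$
s_n(y)=\int f^{\otimes n}\,d\sigma^n_y
$$
is a density of $S_n$. Also $F^N=f^{\otimes N}\sigma_0^N/s_N(0)$ whenever $0<s_N(0)<\infty$.

For $m\ge1$, $n\ge4$ and *every* $y$,
$$
\sigma_y^{m+n}(dU,dV)=\sigma^n_{y-S_m(U)}(dV)\,dU,\qquad U\in\mathbb R^{dm},\ V\in\mathbb R^{dn}.
$$
To see this, integrate both sides against a continuous compactly supported $\psi$. Both results are continuous in $y$, because $d(n-1)-2>0$. By (2), both are densities of the image of $\psi\,dU\,dV$ under $S_{m+n}$. Hence they agree everywhere.

Multiplying by $f^{\otimes(m+n)}$ and integrating gives
$$
s_{m+n}(y)=\mathbb E\,s_n(y-S_m)\qquad\text{for every }y. \tag{3}
$$
Integrating over $V$ only gives, if $N-m\ge4$ and $0<s_N(0)<\infty$,
$$
F^N_m(U)=f^{\otimes m}(U)\,\frac{s_{N-m}(-S_m(U))}{s_N(0)}. \tag{4}
$$

### Step 2. The order of magnitude of $s_n$

We show that there are $a,A>0$ and $n_0\ge4$ such that
$$
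a\,n^{-D/2}\le s_n(0)\le\sup_y s_n(y)\le A\,n^{-D/2}\qquad(n\ge n_0). \tag{5}
$$

Let $\varepsilon=\min\{1/d,(p-1)/2\}$. The mass of $\sigma^3_y$ is at most $c_3|V|^{2d-2}$ for every $V$ in its support. Hölder's inequality on each sphere, then (2), then Cauchy–Schwarz give
$$
\int s_3^{1+\varepsilon}\le c_3^\varepsilon\,\mathbb E\Big[|V|^{(2d-2)\varepsilon}f^{\otimes3}(V)^{\varepsilon}\Big]
\le c_3^\varepsilon\Big(\mathbb E|V|^{(4d-4)\varepsilon}\Big)^{1/2}\Big(\int f^{1+2\varepsilon}\Big)^{3/2}<\infty .
$$
Let $\phi(t)=\mathbb E e^{it\cdot Y}$. Since $\phi^3$ is the Fourier transform of $s_3$, the Hausdorff–Young inequality gives $\int|\phi|^k<\infty$ for some integer $k\ge4$. So for $n\ge k$ the inversion formula
$$
s_n(y)=(2\pi)^{-D}\int e^{-it\cdot y}\phi(t)^n\,dt \tag{6}
$$
holds for almost every $y$. As $S_3$ has a density, (3) with $m=3$ shows that it holds for every $y$ once $n\ge k+3$.

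Because $S_3$ has a density, $\Sigma$ is positive definite, $|\phi(t)|<1$ for $t\ne0$, and $\phi\to0$ at infinity. Near the origin, $\phi(t)=1-\frac12t\cdot\Sigma t+o(|t|^2)$. Hence, for some $c>0$,
$$
|\phi(t)|\le e^{-c\min(|t|^2,1)}. \tag{7}
$$
The region $|t|>1$ therefore contributes at most $e^{-c(n-k)}\int|\phi|^k$ to the integral in (6). The region $|t|\le1$ contributes at most $(\pi/cn)^{D/2}$. This proves the upper bound in (5). The lower bound follows because, by (7) and dominated convergence,
$$
n^{D/2}\int_{|t|\le1}\phi(t)^n\,dt=\int_{|u|\le\sqrt n}\phi(u/\sqrt n)^n\,du\ \longrightarrow\ \int e^{-u\cdot\Sigma u/2}\,du>0 .
$$

### Step 3. Half of the particles

Let $N\ge N_0=2n_0$ and $m=\lfloor N/2\rfloor$. By (5), $F^N$ is well defined. By (4) and (5),
$$
F^N_m\le K f^{\otimes m},\qquad K=2^{D/2}A/a. \tag{8}
$$

To prove (1) we may assume $\int\psi f^{\otimes\ell}=0$, since centring does not increase the $L^2$ norm. Among the first $m$ particles choose $q=\lfloor N/(2\ell)\rfloor\ge N/(4\ell)$ disjoint blocks of size $\ell$. Let $\bar\psi$ be the average of $\psi$ over these blocks. Under $F^N$ each block has law $F^N_\ell$, and under $f^{\otimes m}$ the blocks are independent. Therefore
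$$
\Big(\int\psi\,dF^N_\ell\Big)^2=\Big(\int\bar\psi\,dF^N_m\Big)^2\le\int\bar\psi^2\,dF^N_m\le K\,\mathbb E\,\bar\psi^2=\frac Kq\,\|\psi\|_{L^2(f^{\otimes\ell})}^2 .
$$
This proves (1).

### Step 4. Two test functions

For (i), apply (1) to $\psi=(1+|U|)\operatorname{sign}(F^N_\ell-f^{\otimes\ell})$, whose norm is at most $1+\sqrt{d\ell}$. This gives the second inequality. For the first, leave the common mass of the two measures in place and couple the rest arbitrarily. Moving $U$ to $U'$ costs at most $\sqrt\ell\,(|U|+|U'|)$.

For (ii), let $h=\log(f/\gamma)$. Let $g_N$ be the number $s_N(0)$ computed with $\gamma$ in place of $f$. Since $\gamma^{\otimes N}$ is constant on $\mathcal S^N$, we have $\gamma^N=\gamma^{\otimes N}\sigma_0^N/g_N$. Thus $dF^N/d\gamma^N=e^{\sum h(v_i)}\,g_N/s_N(0)$, and
$$
\frac1NH(F^N|\gamma^N)-H(f|\gamma)=\int h\,(F^N_1-f)+\frac1N\log\frac{g_N}{s_N(0)}. \tag{9}
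$$
The last term is $O(1/N)$, by (5) applied to $f$ and to $\gamma$. The first is $O(N^{-1/2})$ by (1), provided $h\in L^2(f)$.

To check this, note that $\mathbb Ee^{-h}\le1$ and $\mathbb Ee^{2\varepsilon\log f}=\int f^{1+2\varepsilon}<\infty$. So the negative part $h_-$ and the positive part $(\log f)_+$ have moments of all orders. Since $h_+\le(\log f)_++C(1+|v|^2)$,
$$
h\in L^r(f)\quad\text{whenever}\quad\int|v|^{2r}f<\infty. \tag{10}
$$
The case $r=2$ completes the proof of Theorem 1. ∎

The remaining sections are supplements and are not needed for Theorem 1.

## 3. Proof of Theorem 2

Fix $\ell$, let $N\ge\max(N_0,2\ell)$, and put $n=N-\ell\ge N/2$. Constants may depend on $f$ and $\ell$. By (4), $F^N_\ell=\theta f^{\otimes\ell}$ with $\theta=s_n(-S_\ell)/s_N(0)$.

**The density $\theta$ is almost affine in $S_\ell$.** For all $t,y\in\mathbb R^D$,
$$
\big|e^{it\cdot y}-1-i\,t\cdot y\,\mathbf 1_{|t|\le1}\big|\le(2+|y|^2)\min(|t|^2,1).
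$$
Splitting at $|t|=1$ as in Step 2 gives $\int\min(|t|^2,1)\,|\phi|^n\le Cn^{-D/2-1}$. Insert these bounds in (6), take real parts, and divide by $s_N(0)\ge aN^{-D/2}$. We obtain
$$
\theta-1=\alpha+\beta\cdot S_\ell+r,\qquad |r|\le \frac CN\,(1+|S_\ell|^2),
$$
where $\alpha\in\mathbb R$ and $\beta\in\mathbb R^D$ do not depend on $U$.

**The constraints determine the affine part.** Both measures have mass one, so $\mathbb E[\theta-1]=0$. By symmetry, $\int S_\ell\,dF^N=\frac\ell N\int S_N\,dF^N=0$, so also $\mathbb E[(\theta-1)S_\ell]=0$. These identities read
$$
\alpha=-\mathbb E\,r,\qquad \ell\,\Sigma\beta=-\mathbb E[r\,S_\ell].
$$
Six moments of $f$ give $\mathbb E|S_\ell|^3<\infty$. Hence $|\alpha|+|\beta|\le C/N$, and
$$
\big|F^N_\ell(U)-f^{\otimes\ell}(U)\big|\le\frac CN\,(1+|U|^4)\,f^{\otimes\ell}(U). \tag{11}
$$

Integrating (11) against $1+|U|$ gives (i) with rate $1/N$. For (ii), use (9) and (11). The integral $\int(1+|v|^4)|h|f$ is finite by Hölder's inequality, because $|v|^4\in L^{3/2}(f)$ and, by (10), $h\in L^3(f)$.

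**Lower bound.** Let $\ell\ge2$. Expanding $|\sum v_i|^2=0$ under $F^N$ gives
$$
\int v_1\cdot v_2\,\big(F^N_\ell-f^{\otimes\ell}\big)=-\frac d{N-1}.
$$
Let $\chi$ be a compactly supported Lipschitz function with $0\le\chi\le1$ and $\chi=1$ on $\{|U|\le R\}$. By (11) and the sixth moment, we can choose $R$ independently of $N$ so that $(1-\chi)\,v_1\cdot v_2$ contributes at most $d/(2N)$ in absolute value. The integrals of the fixed Lipschitz function $\chi\,v_1\cdot v_2$ under the two measures then differ by at least $d/(2N)$. Hence $W_1\ge c/N$. ∎

## 4. The entropy criterion for general sequences

In [3, Theorem 31] the conditioned product serves as a comparison measure for sequences with bounded Fisher information $I(\mu|\nu)=\int|\nabla\log\frac{d\mu}{d\nu}|^2d\mu$. (On the sphere the gradient is tangential.) That theorem assumes $k\ge6$ moments and has an error term $N^{-\beta}$ with $\beta<(k-2)/(4(dk+d+k))$.

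It too has a short proof, with error $N^{-1/2}$ and no moment assumption. We adapt the Gaussian extension that Einav [7] used on Kac's sphere. Below, $W_2$ is the quadratic transport distance for the Euclidean norm.

**Proposition 3.** *Let $G^N$ be symmetric probability measures on $\mathcal S^N$ with $I(G^N|\gamma^N)\le JN$. Suppose that $G^N_1$ converges weakly to a probability measure $f$. Then for $N\ge6$,*
$$
\Big|\frac1NH(G^N|\gamma^N)-H(f|\gamma)\Big|\le\sqrt{2J}\ \frac{W_2(G^N,f^{\otimes N})+\sqrt{2d+2}}{\sqrt N}.
$$

We use two standard Euclidean facts, with $\Gamma=\gamma^{\otimes N}$.

* The functional $I(\cdot|\gamma)$ is weakly lower semicontinuous, and $N\,I(\mu_1|\gamma)\le I(\mu|\Gamma)$ for symmetric $\mu$ [1, 9].
* The HWI inequality [13; 15, Chapter 20]: if $\mu$ and $\nu$ have finite second moments, then $H(\mu|\Gamma)\le H(\nu|\Gamma)+W_2(\mu,\nu)\sqrt{I(\mu|\Gamma)}$.

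*Proof.* Let $\kappa=d(N-1)$. Take independent $V\sim G^N$, $Z\sim\gamma$, and $R>0$ with $R^2$ chi-squared with $\kappa$ degrees of freedom. Let $\mu$ be the law of
$$
X=\frac{R}{\sqrt{dN}}\,V+\frac1{\sqrt N}\,(Z,\dots,Z).
$$
If $V$ were uniform, $X$ would have law $\Gamma$. Hence
$$
\frac{d\mu}{d\Gamma}(x)=\frac{dG^N}{d\gamma^N}\Big(\sqrt{dN}\,\frac{Px}{|Px|}\Big),
$$
where $P$ is the orthogonal projection onto $\{\sum x_i=0\}$. Since $|PX|=R$ and $\mathbb ER^{-2}=1/(\kappa-2)$,
$$
H(\mu|\Gamma)=H(G^N|\gamma^N),\qquad I(\mu|\Gamma)=\frac{dN}{\kappa-2}\,I(G^N|\gamma^N)\le2JN .
$$
Moreover,
$$
\mathbb E|X-V|^2=\mathbb E\big(R-\sqrt{dN}\big)^2+d\le\frac{\mathbb E(R^2-dN)^2}{dN}+d=\frac{2\kappa+d^2}{dN}+d\le2d+2 .
$$
By symmetry $\mathbb E|X_1-V_1|^2\to0$, so $\mu_1\to f$ weakly. The first fact gives $I(f|\gamma)\le2J$, and $f$ has a finite second moment by Fatou's lemma. Both $\mu$ and $f^{\otimes N}$ have finite entropy, by HWI with $\nu=\Gamma$. Applying HWI to this pair in both orders gives
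$$
\big|H(\mu|\Gamma)-NH(f|\gamma)\big|\le\sqrt{2JN}\;W_2(\mu,f^{\otimes N}).
$$
Finally, $W_2(\mu,f^{\otimes N})\le W_2(G^N,f^{\otimes N})+\sqrt{2d+2}$. ∎

The quantitative propagation of entropic chaos in [3, Theorem 8(ii)] is deduced there from its Theorems 18 and 31, the bound $F^N_1\le Kf$, and estimates quoted from [9, 12]. Theorem 1, Proposition 3 and (8) supply the first three inputs. The quoted estimates and the other results of [3] are not reproved here.

## References

1. E. A. Carlen, *Superadditivity of Fisher's information and logarithmic Sobolev inequalities*, J. Funct. Anal. 101 (1991), 194–211.
2. E. A. Carlen, M. C. Carvalho, J. Le Roux, M. Loss, C. Villani, *Entropy and chaos in the Kac model*, Kinet. Relat. Models 3 (2010), 85–122.
3. K. Carrapatoso, *Quantitative and qualitative Kac's chaos on the Boltzmann's sphere*, Ann. Inst. H. Poincaré Probab. Statist. 51 (2015), 993–1039. Numbering follows arXiv:1205.1241.
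4. R. Cortez, H. Tossounian, *Chaos for rescaled measures on Kac's sphere*, Electron. J. Probab. 28 (2023), 1–29.
5. I. Csiszár, *Sanov property, generalized I-projection and a conditional limit theorem*, Ann. Probab. 12 (1984), 768–793.
6. P. Diaconis, D. Freedman, *Conditional limit theorems for exponential families and finite versions of de Finetti's theorem*, J. Theoret. Probab. 1 (1988), 381–410.
7. A. Einav, *On the subadditivity of the entropy on the sphere*, arXiv:1404.1434.
8. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
9. M. Hauray, S. Mischler, *On Kac's chaos and related problems*, J. Funct. Anal. 266 (2014), 6055–6157.
10. M. Kac, *Foundations of kinetic theory*, Proc. Third Berkeley Symp. Math. Statist. Probab., Vol. III (1956), 171–197.
11. C. Landim, G. Panizo, H.-T. Yau, *Spectral gap and logarithmic Sobolev inequality for unbounded conservative spin systems*, Ann. Inst. H. Poincaré Probab. Statist. 38 (2002), 739–777.
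12. S. Mischler, C. Mouhot, *Kac's program in kinetic theory*, Invent. Math. 193 (2013), 1–147.
13. F. Otto, C. Villani, *Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality*, J. Funct. Anal. 173 (2000), 361–400.
14. D. Rabenoro, *Asymptotic distribution of independent random vectors given their sum*, arXiv:1711.09994.
15. C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
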